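\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rf}{R_{\rm flex}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}

\title{Traces and the flex divisor of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of a polarized K3 surface $(X,L)$ of degree $2d$ is {\it flex} if it
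is the entire base locus of a pencil in $|L|$. Alexeev and Engel proved that
on a general surface these points support a divisor in $|(2d+1)C(d)^2L|$,
with $C(d)$ the Catalan number, and that this divisor extends over the whole
moduli space. We give a short proof of both statements. The flex locus is cut
out of the universal base locus by the functions of trace zero, so its class
is a top Chern class. After one twist by a line bundle, this class can be
evaluated by hand in a few lines.
\end{abstract}
\maketitle

\section{Introduction}

Let $F_{2d}$ be the moduli stack of primitively polarized complex K3 surfaces
$(X,L)$ with $L^2=2d$ and at worst ADE singularities. A rule which selects a
divisor $R\in|nL|$ on every such surface, algebraically in moduli, leads to a
compactification of $F_{2d}$ by stable pairs $(X,\epsilon R)$, see
\cite{AE23}.

Following a suggestion of Voisin, Alexeev and Engel \cite{AE21} obtained such
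a rule in every degree from the {\it flex points}, those $x\in X$ for which
some pencil in $|L|$ has base locus $\{x\}$. For quartic surfaces, the curve
of these points goes back to Welters \cite{Wel81}. Write $T\subset F_{2d}$ for
the dense open locus where $X$ is smooth and no pencil in $|L|$ has a base
curve. The purpose of this note is to give simpler proofs of the two theorems
of \cite{AE21}. The first one concerns existence.

\begin{theorem}[Alexeev--Engel]\label{thm:exists}
For $(X,L)\in T$, the flex points are the support of a natural effective
divisor $\Rf$. These divisors are the fibers over $T$ of a unique flat family
of divisors in the universal K3 surface over $F_{2d}$.
\end{theorem}

The multiplicities of $\Rf$ are specified in Definition \ref{def:flex}, and
they agree with those of \cite{AE21} by Lemma \ref{lem:compare}. We write $\Rf$
for every fiber of the family, over $T$ or not. The second theorem gives its
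class.

\begin{theorem}[Alexeev--Engel]\label{thm:degree}
On every $(X,L)\in F_{2d}$, the divisor $\Rf$ belongs to $|n_dL|$, where
$$n_d=\frac{(2d)!\,(2d+1)!}{d!^2\,(d+1)!^2}=(2d+1)\,C(d)^2,
\qquad C(d)=\frac{1}{d+1}\binom{2d}{d}.$$
\end{theorem}

The values $n_1=3$ and $n_2=20$ were known earlier; for the latter see
\cite[Prop.~8.8]{Huy14}. For general $d$, the only proof we know of is that of
\cite{AE21}. It takes place in the cohomology of the Hilbert scheme
$X^{[2d]}$, and uses Nakajima operators, the cup product formula of Lehn and
Sorger \cite{LS03}, and Lehn's formula for tautological Chern classes
\cite{Leh99}. It ends with an alternating double sum, which is evaluated by
computer. Two observations replace these steps.

\begin{enumerate}
\item A point of a finite scheme over $\C$ is its only point exactly when all
functions of trace zero vanish there. So the flex locus is the zero scheme of
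a section of a vector bundle of rank $2d-1$, and its class is $c_{2d-1}$ of
that bundle.
\item Up to a trivial summand, this bundle comes from a $K$-theory class of
rank $2d-2$ on the Grassmannian of pencils. For such a class, $c_{2d-1}$ is
unchanged by twisting with a line bundle. A suitable twist leaves only a
multiple of the tautological subbundle.
\end{enumerate}

For Theorem \ref{thm:exists} we take a closure and check that it contains no
fiber. This needs Mumford's theorem on zero-cycles, but not the theorems of
Beauville--Voisin and Roitman, simultaneous resolution, or the rigidity
argument of \cite{AE21}.

The trace equations in (1) are due to Haiman \cite[\S2]{Hai98}, who used them
to study the punctual Hilbert scheme of the plane. The invariance in (2) is a
standard property of Chern classes. Counting flexes of hypersurfaces by a top
Chern class on an incidence variety is also standard, see \cite[Ch.~11]{EH16}
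and \cite{BW25}. From \cite{AE21} we keep three ideas: Mumford's theorem
combined with specialization, positivity on the Grassmannian as the reason for
finiteness, and the Koszul resolution. The integral in Proposition
\ref{prop:class} also appears there. Our contribution is the direct route to
this integral, its evaluation, and the shorter extension argument. No result
of \cite{AE21} is assumed.

Section \ref{sec:defined} constructs $\Rf$ and proves Theorem
\ref{thm:exists}. Section \ref{sec:degree} proves Theorem \ref{thm:degree}.

\section{Well-definedness}\label{sec:defined}

We use the following standard facts \cite{Huy16}. The stack $F_{2d}$ is
smooth, irreducible and Deligne--Mumford. Its geometric generic point is a
smooth surface with $\Pic=\Z L$. Every $(X,L)\in F_{2d}$ has
$\chi(L^k)=dk^2+2$, and $H^i(X,L)=0$ for $i>0$, so that $h^0(L)=d+2$.

The locus $T$ is open, by semicontinuity of fiber dimension and properness of
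Grassmannians. It is dense because all members of $|L|$ are integral when
$\Pic X=\Z L$.

If $x$ is the base locus of a pencil, then intersecting two generators of the
pencil gives
\begin{equation}\label{eq:chow}
2d\,[x]=c_1(L)^2\cap[X]\quad\text{in }\CH_0(X).
\end{equation}
To exploit this, we recall Mumford's theorem in the form given to it by Bloch
and Srinivas.

\begin{theorem}[\cite{Mum69}, \cite{BS83}]\label{thm:mumford}
If a smooth complex projective surface has a nonzero holomorphic $2$-form,
then $\CH_0(U)\otimes\Q\neq0$ for each of its nonempty Zariski open subsets
$U$.
\end{theorem}

\begin{lemma}\label{lem:mumford}
On every $(X,L)\in F_{2d}$, some point fails to satisfy \eqref{eq:chow}.
\end{lemma}

\begin{proof}
Remove from $X$ the singular points and the support of a cycle representing
$c_1(L)^2\cap[X]$. What remains is an open subset $U$ of a smooth K3 surface,
the minimal resolution of $X$. If all points satisfied \eqref{eq:chow}, then
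$2d$ would annihilate $\CH_0(U)$, contrary to Theorem \ref{thm:mumford}.
\end{proof}

Now fix $(X,L)\in T$. Let $G={\rm Gr}(2,H^0(X,L))$ be the Grassmannian of
pencils, of dimension $2d$, and let $S$ be its tautological subbundle. The
{\it universal base locus} $Z\subset G\times X$ is the zero scheme of the
natural section of $S^*\boxtimes L$. Denote its projections by
$$p\colon Z\to G,\qquad q\colon Z\to X.$$
The fiber of $p$ over a pencil $V$ is the base scheme $Z_V$, which is finite
of length $2d$. Hence $Z$ is a local complete intersection of pure dimension
$2d$, the map $p$ is finite and flat, and the Koszul complex
\begin{equation}\label{eq:koszul}
0\to \det S\boxtimes L^{-2}\to S\boxtimes L^{-1}\to \cO_{G\times X}\to
\cO_Z\to0
\end{equation}
is exact. The sheaf of algebras $A:=p_*\cO_Z$ is locally free of rank $2d$.
Its trace $\tr\colon A\to\cO_G$ sends $1$ to $2d$, so $A=\cO_G\oplus A_0$,
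where $A_0:=\ker(\tr)$ has rank $2d-1$.

\begin{definition}\label{def:flex}
The {\it flex scheme} $W\subset Z$ is the zero scheme of the evaluation map
$p^*A_0\to\cO_Z$. The {\it flex divisor} is the cycle $\Rf:=q_*[W]$.
\end{definition}

\begin{lemma}\label{lem:points}
A pair $(V,x)\in Z$ lies in $W$ if and only if $x$ is the only point of $Z_V$.
\end{lemma}

\begin{proof}
The trace of a function $f$ on $Z_V$ is $\sum_y m_yf(y)$, where $m_y>0$ is the
length of $Z_V$ at $y$. We have $(V,x)\in W$ if and only if evaluation at $x$
vanishes on the kernel of the trace, that is, is proportional to the trace.
Evaluations at distinct points are linearly independent, and the lemma
follows.
\end{proof}

\begin{proposition}\label{prop:curve}
The scheme $W$ has pure dimension $1$ and is finite over $X$. Thus $\Rf$ is an
effective divisor whose support is the set of flex points.
\end{proposition}

\begin{proof}
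As $W$ is locally cut out of $Z$ by $2d-1$ equations, its components have
dimension at least $1$. By Lemma \ref{lem:points}, the closed set $q(W)$ is
the set of flex points, and $q(W)\neq X$ by Lemma \ref{lem:mumford}. So it is
enough to show that $W$ contains no complete curve of the form $C\times\{x\}$.

Suppose it does, and choose a curve $H\subset X$ which misses $x$. Since
$h^0(L)\geq3$, the map $q$ is onto. So $q^{-1}(H)$ has dimension at least
$2d-1$, and its image under the finite map $p$ contains a prime divisor of
$G$. This divisor is disjoint from $C$, because the pencils in $C$ have no
base point on $H$. But every prime divisor on a Grassmannian is ample.
\end{proof}

The next lemma serves only to match our multiplicities with those of
\cite{AE21}. Let $i\colon G\to X^{[2d]}$ send $V$ to $Z_V$, and let
$P\subset X^{[2d]}$ be the scheme-theoretic preimage of the small diagonal
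$\Delta\subset X^{(2d)}$ under the Hilbert--Chow morphism. In \cite{AE21}, the
flex divisor is defined by pushing $[P\cap i(G)]$ forward to $\Delta\cong X$.

\begin{lemma}\label{lem:compare}
The schemes $W$ and $P\cap i(G)$ are isomorphic over $X$.
\end{lemma}

\begin{proof}
Twist \eqref{eq:koszul} by $L$. Since $H^0(L^{-1})=H^1(L^{-1})=0$, we recover
$S$ as the sheaf of sections of $L$ vanishing on $Z$, also after any base
change. So $i$ is a proper monomorphism, hence a closed immersion, and
$P\cap i(G)$ is the fiber product
$Y:=G\times_{X^{(2d)}}\Delta\subset G\times X$.

By Lemma \ref{lem:points}, $Y$ and $W$ have the same points. Each of them has
an affine neighborhood $G'\times U$ containing $p^{-1}(G')$. The ring of
functions on $U^{(2d)}$ is spanned by the products $\prod_k f(x_k)$ with
$f\in\cO(U)$, so by Newton's identities it is generated by the sums
$\sum_kf(x_k)$. Such a sum restricts to $2d\,f$ on $\Delta$ and pulls back to
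$\tr(f|_Z)$ on $G'$; both claims can be checked at points. Thus the ideal of
$Y$ in $G'\times U$ is generated by the functions
$$2d\,f-\tr(f|_Z),$$
where $f$ runs over $\cO(U)$, or equally, by $\cO(G')$-linearity, over
$\cO(G'\times U)$. Taking $f$ in the ideal of $Z$ shows that $Y\subset Z$. On
$Z$, the displayed functions are exactly those of trace zero. Hence $Y=W$.
\end{proof}

\begin{theorem}\label{thm:extend}
The divisors $\Rf$ for $(X,L)\in T$ are the fibers of a unique flat family of
divisors over $F_{2d}$. All fibers of this family lie in $|nL|$, for one and
the same integer $n$.
\end{theorem}

\begin{proof}
Let $B\to F_{2d}$ be a connected \'etale chart, $(\cX,\cL)\to B$ the universal
family, and $B^\circ\subset B$ the preimage of $T$. Definition \ref{def:flex}
makes sense in families, and gives a scheme $\cW$ over $B^\circ$ with a proper
map $q\colon\cW\to\cX|_{B^\circ}$. Locally, $\cW$ is cut out by $2d+1$
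equations in a smooth $B^\circ$-scheme of relative dimension $2d+2$. Its
fibers are curves by Proposition \ref{prop:curve}, so it is flat over
$B^\circ$. Proper pushforward commutes with restriction to fibers
\cite[Prop.~10.1]{Ful98}, so the divisor $q_*[\cW]$ restricts to $\Rf$ on each
fiber over $B^\circ$. Let $\cR$ be its closure, a Weil divisor on the normal
variety $\cX$.

{\it The divisor $\cR$ is Cartier.} On the generic fiber we have
$\cR\sim n\cL$ for some $n$. So $\cR-n\cL$ is linearly equivalent to a
combination of prime divisors which do not dominate $B$. Since $\cX\to B$ is
flat with integral fibers, each of these is the pullback of a divisor on the
smooth variety $B$. Hence $\cR$ is Cartier, and $\cO(\cR)$ restricts to $L^n$
on every fiber.

{\it The divisor $\cR$ contains no fiber.} Let $x_0\in\cR$ be a point of a
fiber $X_0$. As $x_0$ lies in the closure of $q(\cW)$, there are a smooth
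pointed curve $(C,0)$ and a map $x\colon C\to\cX$ with $x(0)=x_0$ which lifts
to $\cW$ away from $0$. On the generic fiber of $\cX\times_BC\to C$, the
rational point $x$ is the base locus of a pencil, so it satisfies
\eqref{eq:chow}. Specialization of Chow groups \cite[\S20.3]{Ful98}, which
commutes with Chern classes and allows singular fibers, shows that $x_0$
satisfies \eqref{eq:chow} on $X_0$. By Lemma \ref{lem:mumford},
$X_0\not\subset\cR$.

So $\cR$ is a relative Cartier divisor, flat over $B$. Any flat family of
divisors is the closure of its restriction to $B^\circ$. This gives
uniqueness, and shows that the families on different charts glue. The integer
$n$ is constant because $F_{2d}$ is connected.
\end{proof}

Together with Proposition \ref{prop:curve}, this proves Theorem
\ref{thm:exists}.

\section{Degree of the Flex Divisor}\label{sec:degree}

By Theorem \ref{thm:extend}, it suffices to compute $n$ on a surface
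$(X,L)\in T$. We keep the notation above and put $\sigma_1=c_1(S^*)$.

\begin{proposition}\label{prop:class}
We have $\displaystyle n=\int_G\sigma_1\,c_{2d-1}(A^*)$.
\end{proposition}

\begin{proof}
The zero scheme of a section of a vector bundle on a Cohen--Macaulay scheme
represents the top Chern class if it has the expected codimension
\cite[Prop.~14.1]{Ful98}. This applies to $Z\subset G\times X$ and, by
Proposition \ref{prop:curve}, to $W\subset Z$. Since $c(A_0^*)=c(A^*)$, the
class of $W$ in $G\times X$ is
$$c_{2d-1}(A^*)\,c_2(S^*\boxtimes L)
=c_{2d-1}(A^*)\,\big(c_2(S^*)+\sigma_1\,c_1(L)+c_1(L)^2\big).$$
Only the middle term has degree $2d=\dim G$ along $G$, so only this term
survives the pushforward to $X$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $E\in K(G)$ have rank $r\geq0$ and let $M$ be a line bundle. Then
$c_{r+1}(E\otimes M)=c_{r+1}(E)$.
\end{lemma}

\begin{proof}
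We have $c(E\otimes M)=\sum_{j\geq0}c_j(E)\,(1+c_1(M))^{r-j}$. Indeed, this is
clear when $E$ is a line bundle and both sides are multiplicative in $E$, so
the splitting principle applies. The terms with $j\leq r$ have degree at most
$r$. Among the others, only $c_{r+1}(E)$ has degree $r+1$.
\end{proof}

\begin{proposition}\label{prop:twist}
The class $c_{2d-1}(A^*)$ is the part of degree $2d-1$ of $c(S)^{-(d+2)}$.
\end{proposition}

\begin{proof}
Push \eqref{eq:koszul} forward to $K(G)$. From $\chi(L^k)=dk^2+2$ we get
$$A=2-(d+2)\,S+(4d+2)\det S.$$
So $A^*$ has the same Chern classes as
$$E:=(4d+2)\det S^*-(d+2)\,S^*,$$
which has rank $2d-2$. As $S$ has rank two, $S^*\otimes\det S\cong S$, and
therefore
$$E\otimes\det S=(4d+2)-(d+2)\,S.$$
Now apply Lemma \ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $\alpha,\beta$ be the Chern roots of $S^*$. For $k\geq l\geq 0$, the Schur
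polynomial $(\alpha^{k+1}\beta^l-\alpha^l\beta^{k+1})/(\alpha-\beta)$ vanishes
on $G$ if $k>d$, and is the class of a point if $k=l=d$
\cite[Ch.~14]{Ful98}. Hence, for any symmetric $f$, the integral
$\int_Gf(\alpha,\beta)$ is the coefficient of $\alpha^{d+1}\beta^d$ in
$(\alpha-\beta)f$. By Propositions \ref{prop:class} and \ref{prop:twist},
$$n=[\alpha^{d+1}\beta^d]\,
\frac{\alpha^2-\beta^2}{(1-\alpha)^{d+2}(1-\beta)^{d+2}}
=h_{d-1}h_d-h_{d+1}h_{d-2},$$
where $h_k=\binom{d+1+k}{k}$ and $h_{-1}=0$. Since $h_{d+1}=2h_d$ and
$h_{d-2}=\frac{d-1}{2d}\,h_{d-1}$, we conclude that
\[
n=\frac{h_{d-1}}{d}\cdot h_d
=\frac{(2d)!}{d!\,(d+1)!}\cdot\frac{(2d+1)!}{d!\,(d+1)!}=n_d.\qedhere
\]
\end{proof}

\begin{example}
Let $d=1$ and let $X$ be a smooth double plane $w^2=f_6$. Then
$G=\mathbb{P}^2$, $Z\cong X$, and $p$ is the double cover. The trace-zero
bundle $A_0=\cO(-3)$ is generated by $w$. So $W$ is the ramification curve
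$\{w=0\}\in|3L|$.
\end{example}

\begin{example}
For $d=2,3,4$, the difference $h_{d-1}h_d-h_{d+1}h_{d-2}$ is
$$4\cdot10-20\cdot1=20,\qquad 15\cdot35-70\cdot5=175,\qquad
56\cdot126-252\cdot21=1764.$$
\end{example}

\begin{remark}
Since $h_k=\dim{\rm Sym}^k\C^{d+2}$, this difference is a Jacobi--Trudi
determinant. Thus $n_d$ is the dimension of the irreducible representation of
${\rm GL}(H^0(X,L))$ with highest weight $(d,d-1,0,\dots,0)$.
\end{remark}

\begin{thebibliography}{Mum69}

\bibitem[AE21]{AE21} V.~Alexeev and P.~Engel,
\emph{The flex divisor of a K3 surface}, arXiv:2109.14603 (2021).

\bibitem[AE23]{AE23} V.~Alexeev and P.~Engel,
\emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023),
727--789.

\bibitem[BS83]{BS83} S.~Bloch and V.~Srinivas,
\emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math.
\textbf{105} (1983), 1235--1253.

\bibitem[BW25]{BW25} C.~Bertone and M.~Weimann,
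\emph{Hyperflex loci of hypersurfaces}, arXiv:2502.02075 (2025).

\bibitem[EH16]{EH16} D.~Eisenbud and J.~Harris,
\emph{3264 and all that}, Cambridge University Press, 2016.

\bibitem[Ful98]{Ful98} W.~Fulton,
\emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Hai98]{Hai98} M.~Haiman,
\emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math.
\textbf{193} (1998), 201--224.

\bibitem[Huy14]{Huy14} D.~Huybrechts,
\emph{Curves and cycles on K3 surfaces}, with an appendix by C.~Voisin,
Algebr. Geom. \textbf{1} (2014), 69--106.

\bibitem[Huy16]{Huy16} D.~Huybrechts,
\emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Leh99]{Leh99} M.~Lehn,
\emph{Chern classes of tautological sheaves on Hilbert schemes of points on
surfaces}, Invent. Math. \textbf{136} (1999), 157--207.

\bibitem[LS03]{LS03} M.~Lehn and C.~Sorger,
\emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math.
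\textbf{152} (2003), 305--329.

\bibitem[Mum69]{Mum69} D.~Mumford,
\emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ.
\textbf{9} (1969), 195--204.

\bibitem[Wel81]{Wel81} G.~E.~Welters,
\emph{Abel--Jacobi isogenies for certain types of Fano threefolds},
Mathematical Centre Tracts, vol.~141, Mathematisch Centrum, Amsterdam, 1981.

\end{thebibliography}

\end{document}
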